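# Normal frames on hypersurfaces for arbitrary connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The components of any linear connection can be made to vanish at a point, or along a curve, by a choice of frame. On a smooth submanifold of higher dimension this requires the connection to be flat along it. It is shown that the obstruction disappears for topological submanifolds. For $n\ge4$ and $\alpha<1/(n-2)$, every point of an $n$-manifold lies on a topological hypersurface on which every connection has a normal frame of class $C^{1,\alpha}$. The exponent is sharp. In four dimensions the threshold is $1/2$ for every connection with non-degenerate curvature.

---

The equivalence principle says that gravity can be transformed away locally, and it is natural to ask how large a set the word "locally" allows. When gravity is described by a linear connection $\nabla$, this is a question about frames. A frame $\{X_i\}$ will be called *normal on* a set $Z$ if it is defined near $Z$ and $\nabla X_i=0$ at every point of $Z$. Derivatives in all directions are included, not only those along $Z$.

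Following von der Heyde (1975), Hartley (1995) proved that every connection has a frame normal at a given point, whatever its torsion and non-metricity. Iliev (1997) obtained the same result along curves, extending the theorem of Fermi (1922). There the smooth theory stops: on a differentiable submanifold of dimension two or more, a normal frame exists locally only if the curvature vanishes along it (O'Raifeartaigh 1958, Iliev 1998, 2006).

More is possible at lower regularity. A frame is normal where it is tangent to the horizontal distribution of the frame bundle, and $C^{1,\alpha}$ submanifolds can be tangent to a non-involutive distribution on Cantor-type sets of positive measure (Alberti 1991, Balogh 2003, Alberti *et al* 2025). There are also Hölder maps which are horizontal in a weak sense (Wenger and Young 2018, Schikorra 2026). Neither kind of construction provides a differentiable frame which is normal on a hypersurface.

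It is shown here that such frames always exist, provided the hypersurface is allowed to be rough, and the best Hölder exponent for their derivatives is found. The hypersurface is made of world lines of arbitrarily small acceleration, and it does not depend on the connection.

Several of the tools have well-known origins. Lemma 1 is in the tradition of Whitney's (1935) function which is non-constant on a connected critical set, the snowflake embeddings of David and Toro (1999) and the folding maps of Guth (2007). Loops with a prescribed mean are the basic device of convex integration (Gromov 1986). The converse adapts the method of replacing a closed form by one of high weight (Gromov 1996, Rumin 1999, Balogh *et al* 2025).

Let $M$ be a smooth manifold of dimension $n=m+1$, and let all connections be smooth. A *topological hypersurface* is a subset of $M$ which is an $m$-manifold without boundary in the induced topology.

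***Proposition 1.*** *Let $n\ge4$ and $0<\alpha<1/(n-2)$. Through any $p\in M$ there passes a topological hypersurface $\Sigma$ with the following property. For every connection $\nabla$, every basis of $T_pM$ extends to a frame of class $C^{1,\alpha}$ which is normal on $\Sigma$. If $\nabla$ is compatible with a metric and the basis is orthonormal, the frame can be taken orthonormal.*

*Given coordinates $(t,x^1,\dots,x^m)$ centred at $p$ and a number $e>0$, one may choose $\Sigma$ within distance $e$ of the hyperplane $x^m=0$, as a disjoint union of $C^{1,1}$ curves $x=x(t)$ with velocity and acceleration at most $e$.*

The idea is to crumple a spatial sheet and then set it in motion. The motion is arranged so that the separation of neighbouring world lines almost averages to zero in time. Very little curvature flux then passes between them, and parallel transport along them defines the frame.

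Below, $D$ is the spatial derivative, and $\lesssim$ denotes an inequality up to a constant independent of the points and scales involved. Whitney's extension theorem is used in the following form (Stein 1970, chapter VI, theorem 4). Let $0<\gamma<1$, and let $f,f'$ be given on a closed subset $Z$ of Euclidean space, with $|f|,|f'|\le A$ and

$$|f'(z')-f'(z)|\le A|z'-z|^\gamma,\qquad |f(z')-f(z)-f'(z)(z'-z)|\le A|z'-z|^{1+\gamma}.$$

Then $f$ has an extension with derivative $f'$ on $Z$ and $C^{1,\gamma}$ norm $\lesssim A$, the constant being independent of $Z$.

The first lemma gives a sheet near which the identity is approximated by maps with small derivative.

***Lemma 1.*** *Let $0<\beta<1/(m-1)$ and $\varepsilon,e>0$. There is a closed set $S\subset\mathbb R^m$, homeomorphic to $\mathbb R^{m-1}$ and lying in $|x^m|\le e$, with the following property. For all small $h$ and all $0<r\le h$ there is a smooth $b:\mathbb R^m\to\mathbb R^m$ such that, with $K=h^{-\varepsilon}$,*

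$$|b|\le Kh,\qquad |Db|\le K,\qquad |D^2b|\le K/r,\tag{1}$$

*and $|I+Db|\le K(r/h)^\beta$ within distance $r$ of $S$.*

*Proof.* By rescaling it suffices to take $e=1$. Let $N$ be large. In the plane, join the vertical segments $\{4k\}\times[3-N,N-3]$, $k\in\mathbb Z$, alternately at the top and bottom by semicircles of radius 2. Let $\Psi(s,z)$ be the point at signed distance $z$ along the normal to this curve at arc length $s$.

The normal segments $|z|<2$ are disjoint and the curvature is at most $1/2$. Hence $\Psi$ maps $\mathbb R\times[-1,1]$ into $\mathbb R\times[-N,N]$, with

$$\min(|v-v'|,1)\lesssim|\Psi(v)-\Psi(v')|\lesssim|v-v'|.$$

Its first component is $\mu s+O(1)$, where $\mu=8/(4N-12+4\pi)$. None of the constants depends on $N$.

For $i<m$, let $\Phi_i$ map the slab $\mathbb R^{m-1}\times[-1,1]$ into itself by applying $\Psi$ to $(x^i,x^m)$, keeping the other coordinates, and then dividing all coordinates by $N$. Put $\Phi=\Phi_1\circ\dots\circ\Phi_{m-1}$, $\delta=N^{1-m}$ and $\lambda=\mu\delta$. Then $\Phi(s,z)=(\lambda s,0)+O(1)$, and the iterates satisfy

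$$(c\delta)^j\min(|v-v'|,1)\le|\Phi^j(v)-\Phi^j(v')|\le(C\delta)^j|v-v'|\tag{2}$$

with $c\le1\le C$ independent of $N$.

Consecutive maps $s\mapsto\Phi^j(\lambda^{-j}s,0)$ therefore differ by $O((C\delta)^j)$. They converge uniformly to a map $\zeta$ with

$$|\zeta(s)-(s,0)|\le C_0,\qquad \zeta(s)=\Phi^j(\zeta(\lambda^{-j}s)).$$

Define $\nu_\pm$ by $\lambda^{\nu_+}=c\delta$ and $\lambda^{\nu_-}=C\delta$. Both tend to $(m-1)/m$ as $N\to\infty$. Fix $N$ so large that $\gamma=1/\nu_+-1$ lies in $(\beta,1)$ and $1-\nu_-/\nu_+<\varepsilon$. Constants may now depend on $N$.

For $s\ne s'$, take the least $j\ge0$ with $\lambda^{-j}|s-s'|\ge2C_0+1$. The points $\zeta(\lambda^{-j}s)$ and $\zeta(\lambda^{-j}s')$ are at least 1 apart, and their distance is bounded if $j\ge1$. Applying (2) to them gives

$$|s-s'|\lesssim|\zeta(s)-\zeta(s')|^{1+\gamma},\qquad|\zeta(s)-\zeta(s')|\lesssim|s-s'|^{\nu_-},$$

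the first for all $s,s'$ and the second for $|s-s'|\le1$. Thus $\zeta$ is a proper embedding. Let $S$ be its image.

Let $\bar\zeta$ be the mollification of $\zeta$ at scale $h^{1+\gamma}$, and put $k=h^{\nu_-/\nu_+-1}$. Then $|\bar\zeta-\zeta|\lesssim kh$, and $\bar\zeta$ has Lipschitz constant $\lesssim kh^{-\gamma}$. On $S$, the map $b_0=\bar\zeta\circ\zeta^{-1}-\mathrm{id}$ therefore satisfies

$$|b_0|\lesssim kh,\qquad|b_0(x')-b_0(x)+(x'-x)|\lesssim kh^{-\gamma}|x'-x|^{1+\gamma}.$$

Apply Whitney's theorem to $b_0(hy)/h$ on $S/h$, with $f'=-I$. This extends $b_0$ to $\mathbb R^m$ with $Db_0=-I$ on $S$, $|b_0|\lesssim kh$ and $|Db_0|\lesssim k$, and with $Db_0$ having $\gamma$-Hölder constant $\lesssim kh^{-\gamma}$. Its mollification at scale $r$ is the required $b$, since $k/K\to0$ as $h\to0$. ∎

The map $\mathrm{id}+b$ need not be invertible. It is, however, an average of invertible maps.

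***Lemma 2.*** *Let $b$ be smooth and satisfy (1), with $K\ge1$ and $r\le h$. There is a smooth 1-periodic family of diffeomorphisms $G_u$ of $\mathbb R^m$, equal to the identity for $u$ near the integers, such that $\int_0^1G_u\,du=\mathrm{id}+b$ and*

$$|G-\mathrm{id}|,\ |\partial_uG|,\ |\partial_u^2G|\lesssim Kh,\qquad|DG|,\ |(DG)^{-1}|,\ |\partial_uDG|\lesssim K,\qquad|D^2G|\lesssim K/r.$$

*The constants depend only on $m$.*

*Proof.* Fix a non-zero $w\in C_c^\infty(0,1)$ with $|w|\le1$ and $w(1-u)=-w(u)$. The function $f(q)=\int_0^1w\sin(wq)\,du$ has $f(0)=0$ and $f'(0)>0$, so it is invertible near 0.

For each index $i$ choose some $l\ne i$. For $y=x^l/h$, and again for $y=x^l/h+\pi/2$, set

$$q(x)=f^{-1}\!\left(\frac{2m\,b^i(x)\cos y}{AKh}\right),\qquad x\mapsto x+hw(u)q(x)\,e_l+AKh\,w(u)\sin\big(y+w(u)q(x)\big)\,e_i.$$

If the constant $A$ is large, $q$ is well defined, $h|Dq|\le1/2$ and $h|D^2q|\lesssim1/r$. The displayed map is the diffeomorphism $x\mapsto x+hwq\,e_l$ followed by a shear of slope at most $AK$. It is therefore a diffeomorphism, and it obeys the stated bounds.

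Since $w$ and $w\cos(wq)$ have mean zero, its mean displacement is

$$AKh\,f(q)\cos y\;e_i=2m\,b^i\cos^2y\;e_i.$$

Run the $2m$ loops in succession, each for a time $1/(2m)$. The mean displacement is then $b$. ∎

These loops are now applied at a sequence of decreasing scales.

***Lemma 3.*** *Let $m\ge3$, $0<\alpha<1/(m-1)$ and $e>0$. There are a sheet $S$ as in lemma 1 and a continuous $H:[0,1]\times\mathbb R^m\to\mathbb R^m$ such that:*

*(i) each $H(t,\cdot)$ is a homeomorphism, and $|H(t,x)-x|\le e$;*

*(ii) each curve $t\mapsto H(t,x)$ has velocity at most $e$, with Lipschitz constant at most $e$;*

*(iii) for all $x,x'\in S$ and all $t,t'\in[0,1]$,*

$$\left|\int_0^{t'}\big(H(u,x')-H(u,x)\big)\,du\right|\lesssim|H(t,x')-H(t,x)|^{1+\alpha}.\tag{3}$$

*Proof.* Fix $\alpha<\alpha'<\beta<1/(m-1)$, so that $\beta<1/2$. Choose $\kappa>0$ small in terms of these exponents, take $S$ from lemma 1 with $\varepsilon=\kappa^5$, and finally choose $h_0$ small. For $j\ge0$ put

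$$h_{j+1}=h_j^{1+\kappa},\quad r_j=h_{j+1}^{1-\kappa^2},\quad T_j=h_j^\beta,\quad K_j=h_j^{-\kappa^5},\quad\Lambda_j=h_{j+1}^{-\kappa^3}.$$

Then $r_j\le h_j$, and $K_j^2\Lambda_{j-1}/\Lambda_j$ is a positive power of $h_j$. Constants are independent of $j$ and $h_0$ until stated otherwise, so any such power absorbs them.

Starting from $H_0(t,x)=x$, smooth families of diffeomorphisms $H_j(t,\cdot)$, $t\ge0$, will be constructed with

$$|DH_j|,\ |(DH_j)^{-1}|\le\Lambda_j,\qquad|D^2H_j|\le\Lambda_j/r_j,\qquad|\partial_tDH_j|\le\Lambda_j/T_j.\tag{4}$$

Suppose $H_{j-1}$ is given. Write $h,r,T,K$ for $h_j,r_j,T_j,K_j$, and write $\Lambda=\Lambda_{j-1}$. Take $b$ from lemma 1 and put $P=\mathrm{id}+b$. Let $G(t,x)=G_{t/T}(x)$ be the loop of lemma 2. Fix a smooth 1-periodic function $\chi$ of mean 1 which vanishes near the integers. On each period $[t_0,t_0+T]$, with $t_0$ a multiple of $T$, define

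$$H_j(t,x)=H_{j-1}(t,G(t,x))+\chi(t/T)\,a(x),$$

$$a(x)=\frac1T\int_{t_0}^{t_0+T}\big[H_{j-1}(u,P(x))-H_{j-1}(u,G(u,x))\big]\,du.$$

The pieces join smoothly. By construction,

$$H_j(t,x)\ \text{ and }\ H_{j-1}(t,P(x))\ \text{ have the same integral over every period.}\tag{5}$$

The chain rule gives $|a|\lesssim\Lambda Kh$ and $|D^2a|\lesssim\Lambda K^2/r$. The first derivative has a cancellation. Since $DG$ has mean $DP$, the fixed matrix $DH_{j-1}(t_0,x)$ may be subtracted from both occurrences of $DH_{j-1}$ in the formula for $Da$. Then (4) yields

$$|Da|\lesssim\Lambda K\left(\frac T{T_{j-1}}+\frac{Kh}{r_{j-1}}\right)\lesssim\Lambda K^2h^{\kappa^2}.$$

The diffeomorphism $H_{j-1}(t,G(t,\cdot))$ has an inverse with Lipschitz constant $\lesssim\Lambda K$, and $\Lambda^2K^3h^{\kappa^2}$ is a positive power of $h$. By the contraction principle $H_j(t,\cdot)$ is also a diffeomorphism, with $|DH_j|,|(DH_j)^{-1}|\lesssim\Lambda K$. Differentiating again gives $|D^2H_j|\lesssim\Lambda K^2/r$ and $|\partial_tDH_j|\lesssim\Lambda K^2/T$. This proves (4).

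Next, $|H_j-H_{j-1}|\le\Lambda_jh_j$. The acceleration $\partial_t^2H_j$ differs from $(\partial_t^2H_{j-1})(t,G)$ by

$$2(\partial_tDH_{j-1})\dot G+D^2H_{j-1}(\dot G,\dot G)+DH_{j-1}\ddot G+\chi''a/T^2,$$

which is $\lesssim\Lambda K^2h/T^2$. The corresponding difference of velocities is $\lesssim\Lambda Kh/T$. Thus the suprema of the velocity and acceleration each increase by at most $\Lambda_jh_j^{1-2\beta}$. Because $\beta<1/2$, the sum of these increments tends to zero with $h_0$. The $H_j$ therefore converge uniformly to a map $H$ which satisfies (ii) and lies within $e$ of the identity.

Since $|H-H_j|\le2\Lambda_{j+1}h_{j+1}$, which is less than $r_j/(4\Lambda_j)$, (4) gives

$$|H(t,x')-H(t,x)|\ge\frac{|x'-x|}{2\Lambda_j}\qquad\text{if }|x'-x|\ge r_j.\tag{6}$$

So $H(t,\cdot)$ is injective and proper. Invariance of domain completes (i).

For (iii), put $Y_j(t,x)=\int_0^tH_j(u,x)\,du$ for $t\le1$, and let $Y=\lim Y_j$. By (5), only an incomplete period contributes to the difference $Y_j(t,x)-Y_{j-1}(t,P(x))$. This difference is therefore at most $\Lambda_jT_jh_j$, and its spatial derivative is at most $\Lambda_jT_j$.

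Let $y_j$ be the supremum of $|DY_j|$ over $t\le1$ and the $r_j$-neighbourhood of $S$. The map $P$ sends this neighbourhood into the $r_{j-1}$-neighbourhood, because $r_j+K_jh_j\le r_{j-1}$. The last bound of lemma 1 then gives

$$y_j\le K_j(r_j/h_j)^\beta\,y_{j-1}+\Lambda_jT_j\le\tfrac12(h_j/h_{j-1})^{\alpha'}y_{j-1}+\tfrac12h_j^{\alpha'}.$$

The second inequality holds because $K_j(r_j/h_j)^\beta=h_j^{\kappa\beta+O(\kappa^2)}$, $h_j/h_{j-1}\ge h_j^\kappa$ and $\beta>\alpha'$.

Now fix $h_0$, and allow constants to depend on it. Induction gives $y_j\lesssim h_j^{\alpha'}$. On $S$,

$$|Y_j-Y_{j-1}|\le y_{j-1}K_jh_j+\Lambda_jT_jh_j\lesssim h_{j-1}^{1+\alpha'},$$

so $|Y-Y_j|\lesssim h_j^{1+\alpha'}$ there.

Suppose that $x,x'\in S$ and $r_{j+1}\le|x'-x|\le r_j$. The segment joining them lies within $r_j$ of $S$, so the left side of (3) is $\lesssim h_j^{1+\alpha'}$. By (6),

$$|H(t,x')-H(t,x)|\ge\tfrac12h_{j+2}=\tfrac12h_j^{(1+\kappa)^2}.$$

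This proves (3), since $(1+\kappa)^2(1+\alpha)\le1+\alpha'$ for small $\kappa$. If $|x'-x|\ge r_0$, (3) follows directly from (i) and (6). ∎

*Proof of proposition 1.* Apply lemma 3 with $e$ small, and let

$$\hat\Sigma=\{(t,H(t,x)):0\le t\le1,\ x\in S\}.$$

This is a closed subset of $\mathbb R^n$. Translate the coordinates so that $p$ lies on it at $t=1/2$. Let $\Sigma$ be its intersection with a small ball $U$ about $p$, whose closure lies in the chart and in $0<t<1$. Then $\Sigma$ has the stated geometric properties.

Let $\Gamma$ be the matrix of connection one-forms in a smooth background frame. Multiply it by a cutoff equal to 1 on $U$, so that it has compact support in $0<t<1$, and put $F=d\Gamma+\Gamma\wedge\Gamma$. The frame obtained from the background frame by an invertible matrix $L$ is normal exactly where $dL=-\Gamma L$. Define $L$ on $\hat\Sigma$ by parallel transport along the curves $t\mapsto(t,H(t,x))$, starting from $L=I$ at $t=0$. It is bounded and invertible.

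To compare two such curves, fix $x,x'\in S$ and put

$$\Delta(u)=\big(0,H(u,x')-H(u,x)\big),\qquad z_s(u)=(u,H(u,x))+s\Delta(u),\qquad0\le s\le1.$$

Let $W(u,s)$ be the parallel transport along $z_s$ from $u=0$. Commuting the covariant derivatives in $u$ and $s$ gives

$$\Big[W^{-1}\big(\partial_sW+\Gamma(\Delta)W\big)\Big]_{u=t}=\int_0^tW^{-1}F(\dot z_s,\Delta)\,W\,du.\tag{7}$$

By (ii), the linear map $v\mapsto W^{-1}F(\dot z_s,v)W$ is bounded and Lipschitz in $u$, uniformly in $x,x',s$. Integrating by parts and using (3), the right side of (7) is $\lesssim|\Delta(t)|^{1+\alpha}$. Integration over $s$ now shows that

$$|L(z')-L(z)+\Gamma_z(z'-z)L(z)|\lesssim|z'-z|^{1+\alpha}\tag{8}$$

for nearby points $z,z'\in\hat\Sigma$ with the same time coordinate.

For two points on the same curve, the transport equation and (ii) bound the left side of (8) by a multiple of $|z'-z|^2$. Any two points $z,z'$ are joined by one step of each kind, both of length $\lesssim|z'-z|$ because the velocities are bounded. Hence $L$ and $\Gamma L$ are Lipschitz on $\hat\Sigma$, and adding the two steps gives (8) for all nearby pairs. For distant pairs it follows from boundedness.

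Whitney's theorem extends $L$ to a $C^{1,\alpha}$ matrix function with $dL=-\Gamma L$ on $\hat\Sigma$. It is invertible near $\Sigma$, and multiplication on the right by a constant matrix gives the prescribed basis at $p$.

For a compatible metric, take the background frame orthonormal. On $\hat\Sigma$, $L$ then lies in the pseudo-orthogonal group and $-\Gamma L$ is tangent to that group. Composing $L$ with a smooth retraction of a neighbourhood onto the group changes neither $L$ nor $dL$ on $\hat\Sigma$, and makes the frame orthonormal. ∎

In components, with $\nabla_{X_i}X_j=\Gamma^k{}_{ij}X_k$, the result says that throughout $\Sigma$

$$\Gamma^k{}_{ij}=0,\qquad[X_i,X_j]=-\tau(X_i,X_j),\qquad X_k\big(g(X_i,X_j)\big)=Q(X_k,X_i,X_j),$$

where $\tau$ is the torsion and $Q=\nabla g$ is the non-metricity of any metric $g$. These are the relations which Hartley's frame satisfies at a single point. The proof applies unchanged to connections on vector bundles, and hence to gauge fields.

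The bound on $\alpha$ cannot be improved, even if $\Sigma$ is allowed to depend on the connection.

***Proposition 2.*** *Suppose that either*

*(a) $\nabla$ is the Levi-Civita connection of the round sphere of dimension $n\ge4$; or*

*(b) $n=4$, and the curvature of $\nabla$ at $p$ is injective as a map from bivectors to endomorphisms of $T_pM$.*

*Then no frame of class $C^{1,1/(n-2)}$ is normal on a topological hypersurface through $p$.*

*Proof.* Suppose that such a frame is normal on $\Sigma$, and put $\alpha=1/(n-2)$. In any chart $(x^1,\dots,x^n)$, take a small ball $B$ about $p$ in which $\Sigma$ is relatively closed, and replace $\Sigma$ by $\Sigma\cap B$. By Alexander duality, $B\setminus\Sigma$ is disconnected. Let $\Omega$ be one component and $\Omega'$ the union of the others.

The forms differentiated below are continuous and have continuous distributional exterior derivatives. The Leibniz rule and integration by parts hold for them by mollification.

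Consider first a model problem, in which there are $C^\alpha$ one-forms $\theta^{ab}=-\theta^{ba}$ on $B$ with

$$d\theta^{ab}=dx^a\wedge dx^b,\qquad\theta^{ab}=0\ \text{ at every point of }\Sigma.\tag{9}$$

Treat $dx^a$ and $\theta^{ab}$ as independent anticommuting symbols with smooth coefficients. Let $\partial_a$ act on the coefficients, and let $\iota_a$ be the antiderivation with $\iota_adx^b=\delta_a^b$ and $\iota_a\theta^{bc}=0$. With summation over repeated indices, put

$$\mathcal D=\theta^{ab}\wedge\iota_b\partial_a,\qquad J=\tfrac12\theta^{ab}\wedge\iota_b\iota_a.$$

Wherever an ordinary smooth $m$-form $\sigma$ is closed, one has

$$d(J\mathcal D^j\sigma)=\mathcal D^{j+1}\sigma+\tfrac12(m-1-j)(m+j)\,\mathcal D^j\sigma,\qquad0\le j\le m-2.\tag{10}$$

To prove this, note that both sides are constant-coefficient differential operators applied to a local primitive of $\sigma$. It suffices to test them on primitives $e^{\xi\cdot x}dx^{a_2}\wedge\dots\wedge dx^{a_m}$. The operators are invariant under linear changes of coordinates, so one may take $\sigma=e^{x^1}dx^1\wedge\dots\wedge dx^m$.

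Let $E_j$ be the sum of the products obtained from $dx^2\wedge\dots\wedge dx^m$ by replacing $j$ of the factors $dx^b$ by $\theta^{1b}$. Then

$$\mathcal D^j\sigma=j!\,e^{x^1}dx^1\wedge E_j,\qquad J\mathcal D^j\sigma=j!\,e^{x^1}\big[(j+1)E_{j+1}-dx^1\wedge JE_j\big].$$

Counting factors gives

$$dE_{j+1}=(m-1-j)\,dx^1\wedge E_j,\qquad dx^1\wedge d(JE_j)=\binom{m-1-j}2dx^1\wedge E_j,$$

and (10) follows.

The numerical coefficients in (10) are non-zero. Therefore, wherever $\sigma$ is closed,

$$\sigma=d\omega+c\,\mathcal D^{m-1}\sigma,\tag{11}$$

where $c$ is a constant and $\omega$ is a fixed linear combination of the $J\mathcal D^j\sigma$. The last term contains $m-1=1/\alpha$ factors $\theta$, so it is $O(\operatorname{dist}(\cdot,\Sigma))$.

Choose smooth functions $\psi_1,\psi_2$ of unit integral, compactly supported in $\Omega$ and $\Omega'$ respectively. There is a smooth $\sigma$, compactly supported in $B$, with $d\sigma=(\psi_1-\psi_2)\,dx^1\wedge\dots\wedge dx^n$. Let $\eta_h=\min(1,\operatorname{dist}(\cdot,\Sigma)/h)$ on $\Omega$ and $\eta_h=0$ elsewhere. For small $h$,

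$$\int d\eta_h\wedge\sigma=-\int\eta_h\,d\sigma=-1.\tag{12}$$

Now $|d\eta_h|\le1/h$, and $d\eta_h$ vanishes almost everywhere outside the layer $0<\operatorname{dist}(\cdot,\Sigma)<h$. The volume of this layer tends to zero with $h$, and $\sigma$ is closed on it, so (11) may be substituted in (12). The term $d\omega$ contributes nothing, since $\omega$ has compact support. The other term is $O(h)$ on the layer, so its contribution tends to zero. This contradicts (12), and (9) is impossible.

Case (a) reduces to (9). The functions $g(X_i,X_j)$ have zero differential on $\Sigma$, so the Gram–Schmidt process gives an orthonormal $C^{1,\alpha}$ frame which is still normal on $\Sigma$. Regard its vectors, followed by the position vector, as the columns of a matrix $R\in O(n+1)$, and arrange that $R(p)=I$. Normality means that the upper left $n\times n$ block of $R^{-1}dR$ vanishes. Near $p$, write

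$$R=(I+A)(I-A)^{-1},\qquad A=\begin{pmatrix}u&y\\-y^{\mathsf T}&0\end{pmatrix},\qquad u^{\mathsf T}=-u.$$

Then $R^{-1}dR=2(I+A)^{-1}dA\,(I-A)^{-1}$. The block vanishes exactly when the bilinear form $dA$ vanishes on $(I-A)^{-1}(\mathbb R^n\times0)$. This subspace consists of the vectors $(v,-y\cdot v)$, so the condition is the vanishing of

$$\theta^{ab}=\tfrac12\big(du^{ab}+y^ady^b-y^bdy^a\big).$$

At $p$ we have $dR=2\,dA$, and the last column shows that the $y^a$ are $C^{1,\alpha}$ coordinates. In these coordinates the $\theta^{ab}$ satisfy (9), which is impossible.

In case (b), $\alpha=1/2$ and $m=3$. With $\Gamma,F,L$ as before, the matrix one-form $\phi=\Gamma+dL\,L^{-1}$ is of class $C^{1/2}$, vanishes on $\Sigma$, and satisfies

$$d\phi=F-\Gamma\wedge\phi-\phi\wedge\Gamma+\phi\wedge\phi.$$

By injectivity, near $p$ there are smoothly varying linear functionals $\ell^{ab}=-\ell^{ba}$ on matrices with $\ell^{ab}(F)=dx^a\wedge dx^b$. The forms $\theta^{ab}=\ell^{ab}(\phi)$ vanish on $\Sigma$. Their derivatives differ from $dx^a\wedge dx^b$ by terms linear and quadratic in $\phi$, with smooth coefficients.

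In (11), $\omega$ is a combination of $J\sigma$, which is linear in $\theta$, and $J\mathcal D\sigma$, which is quadratic. Only the former can produce an error linear in $\phi$. Thus (11) becomes

$$\sigma=d\omega+\pi+O(|\phi|^2),$$

where $\pi$ is a sum of terms of the form (component of $\sigma$) $\times$ (fixed smooth two-form) $\wedge$ (entry of $\phi$). The last term is $O(\operatorname{dist}(\cdot,\Sigma))$ and is disposed of as before. So (12) gives

$$1\le\limsup_{h\to0}\left|\int d\eta_h\wedge\pi\right|\le\int|d\pi|\le C\int\big(|D\sigma|\,|\phi|+|\sigma|\big),\tag{13}$$

with $C$ independent of $\sigma$. It remains to choose $\sigma$ so that the right side is small.

Since $B$ is connected and $\Sigma$ has no interior, some $z\in\Sigma$ lies in the closures of both $\Omega$ and $\Omega'$. Take $y_1\in\Omega$ and $y_2\in\Omega'$ within a small distance $\delta$ of $z$, and put $\rho_i=\frac12\operatorname{dist}(y_i,\Sigma)$. Let $\psi_{y,r}(x)=r^{-4}\psi((x-y)/r)$, where $\psi$ is a smooth function of unit integral supported in the unit ball. Define the vector field $V=V_0+V_1-V_2$ by

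$$V_0=(y_2-y_1)\int_0^1\psi_{y_1+s(y_2-y_1),\,\delta}\,ds,\qquad V_i=\int_{\rho_i}^\delta(x-y_i)\,\psi_{y_i,r}\,\frac{dr}r\quad(i=1,2).$$

Differentiating $\psi_{y,r}$ in $y$ and $r$ shows that $\operatorname{div}V=\psi_{y_1,\rho_1}-\psi_{y_2,\rho_2}$. The contraction of $V$ with the coordinate volume form is therefore an admissible $\sigma$.

On the support of $\psi_{y_i,r}$ with $r\ge\rho_i$, the distance to $\Sigma$ is at most $3r$, so $|\phi|\lesssim r^{1/2}$. On the support of $V_0$, $|\phi|\lesssim\delta^{1/2}$. By scaling,

$$\int\big(|DV|\,|\phi|+|V|\big)\lesssim\delta^{1/2}+\int_0^\delta r^{1/2}\,\frac{dr}r\lesssim\delta^{1/2}.$$

For small $\delta$ this contradicts (13). ∎

Condition (b) holds for an open dense set of curvature tensors, and at every point of the Schwarzschild and de Sitter space-times. In such a space-time, a frame of class $C^{1,\alpha}$ can be normal on a topological hypersurface through $p$ if and only if $\alpha<1/2$. The classical flatness criterion is not contradicted, since it assumes a differentiable submanifold.

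If the coordinate $t$-lines are affinely parametrized timelike geodesics, the curves which make up $\Sigma$ are timelike and have arbitrarily small proper acceleration. Fermi's theorem gives one observer a frame which is inertial along a world line. Here, in four dimensions, a two-parameter family of observers forms an unbroken wall, and a single continuously differentiable frame is inertial for all of them.

Two questions are left open. For $n\ge5$, sharpness has been proved by the example of the sphere, and not for every non-degenerate curvature. For $n=3$, the same arguments give existence for $\alpha<1/2$ and exclude $\alpha=1$ on the sphere, but do not decide the range between.

In summary, normal frames for arbitrary connections have been extended from points and curves to hypersurfaces. Curvature does not prevent their existence there. It limits their regularity, and in every dimension $n\ge4$ the threshold for existence for all connections is $\alpha=1/(n-2)$.
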